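\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainresult}{Theorem}
\newtheorem{mainconjecture}[mainresult]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\noindent\textit{Proof.}}{\hfill$\blacksquare$\medskip}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of Lichiardopol's conjecture on\\
disjoint directed cycles of distinct lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lichiardopol conjectured in 2014 that large minimum out-degree forces $k$
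vertex-disjoint directed cycles of distinct lengths. Albrechtsen and Steiner
recently proved this by combining directed tangles, complete butterfly minors,
and local versions of both the Directed Grid Theorem and the Directed Flat Wall
Theorem.

We give a short proof whose only outside ingredients are Menger's theorem and the
ordinary Directed Grid Theorem. The resulting degree bound depends polynomially
on the function in the latter theorem.
\end{abstract}

\section{Introduction}

Which collections of disjoint cycles must appear in a digraph of large minimum
out-degree? Thomassen~\cite{Tho83} showed that one can always find many disjoint
directed cycles, and Alon~\cite{Alon96} showed that their number grows linearly
with the degree. Their lengths are harder to control. Alon also showed that one
cannot ask for two disjoint directed cycles of the same length. In contrast,
Lichiardopol~\cite{Lic14} proved that minimum out-degree four forces two of
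different lengths, as Henning and Yeo~\cite{HY12} had conjectured. He proposed the
following extension.

\begin{mainconjecture}[Lichiardopol~\cite{Lic14}]
For each $k\in\N$, all digraphs of sufficiently large minimum out-degree contain
$k$ vertex-disjoint directed cycles, no two of the same length.
\end{mainconjecture}

Bensmail, Harutyunyan, Le, Li and Lichiardopol~\cite{BHLLL17} verified this for
tournaments and for regular digraphs. Steiner~\cite{Ste20} verified it for highly
connected digraphs and for digraphs of bounded directed tree-width. The general
case was settled by Albrechtsen and Steiner~\cite{AS26}. Here we give a simpler
proof of their theorem, in the following quantitative form.

\begin{mainresult}\label{thm:main}
Let $f$ be the function from the Directed Grid Theorem (Theorem~\ref{thm:grid}).
For $k\in\N$, put
\[
  n_k:=4k^2(8k^3+1)\qquad\text{and}\qquad g(k):=k\,\bigl(f(n_k)+n_k\bigr).
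\]
Then every digraph $D$ with $\delta^+(D)\ge g(k)$ contains $k$ vertex-disjoint
directed cycles of pairwise distinct lengths.
\end{mainresult}

\paragraph{Some remarks on the proof and on earlier work.}
The proof in~\cite{AS26} constructs a directed tangle and finds a wall controlled
by it, using a version of the Directed Grid Theorem for well-linked sets. It then
applies a local version of the Directed Flat Wall Theorem, extracted from a proof
in~\cite{GKKK20}. The two possible outcomes, a complete butterfly minor and a flat
wall, are handled by results from~\cite{Ste20}.

We use none of these tools. Two short arguments take their place.
\begin{itemize}
\item We delete a few edges at each vertex, after which \emph{every} large wall is
well placed. This removes the tangle and the well-linked version of the grid
theorem.
\item We show that $k$ disjoint paths from the interior of a strip of the wall to
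one of its sides already give the desired cycles. If there are no such paths,
Menger's theorem provides all the separation we need. This removes the Directed
Flat Wall Theorem and the butterfly minors.
\end{itemize}
The Directed Grid Theorem remains as the one deep ingredient. It does not by
itself yield even two cycle lengths: there are arbitrarily large walls in which
all directed cycles are equally long~\cite[Remark~3.1]{Ste20}.

Several ideas are borrowed, and we prove them again where needed. The induction on
$k$, and the aim of finding a wall that no small set cuts off from the rest of the
digraph, come from~\cite{AS26}. Finding many cycle lengths at the end of a maximal
path, and doing so in separate strips of a wall, comes from~\cite{Ste20}. The
exchange argument for a minimum hitting set in Lemma~\ref{lem:wall} is familiar
from Erd\H{o}s--P\'osa theorems such as~\cite{RRST96}, and also appears
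in~\cite[Section~4.2]{AS26}. The alternative between many jumps and a small
separator is the usual starting point for flat wall theorems.

\paragraph{Basic notation and terminology.}
Digraphs are finite and non-empty. They have no loops or parallel edges, but may
have cycles of length two. From now on, paths, walks and cycles are directed, and
\emph{disjoint} means vertex-disjoint. We write $\delta^+(D)$ for the minimum
out-degree of $D$, and $[k]:=\{1,\dots,k\}$. A \emph{sink component} of $D$ is a
strong component that no edge leaves. Every vertex can reach a sink component. If
$|S|\le\delta^+(D)$, then each sink component of $D-S$ has minimum out-degree at
least $\delta^+(D)-|S|$.

\paragraph{Organisation.}
Section~\ref{sec:prelim} states the Directed Grid Theorem, and
Section~\ref{sec:sketch} outlines the argument. Section~\ref{sec:walls} contains
the two main lemmas, from which Theorem~\ref{thm:main} is deduced in
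Section~\ref{sec:proof}. Sections~\ref{sec:weights} and~\ref{sec:conc} discuss
weights and bounds.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Cylindrical wall, cf.~\cite{KKKX}]
A \emph{cylindrical wall of order $n$}, or just a \emph{wall}, is the union of $n$
disjoint cycles $C_1,\dots,C_n$, its \emph{columns}, and $2n$ disjoint paths
$P_1,\dots,P_{2n}$, its \emph{rows}, such that
\begin{itemize}
\item each $C_i\cap P_j$ is a path with at least one edge;
\item each column meets $P_1,\dots,P_{2n}$ in this cyclic order;
\item for odd $j$, the row $P_j$ runs from $C_1$ to $C_n$ and meets
$C_1,\dots,C_n$ in this order, while for even $j$ it runs from $C_n$ to $C_1$ and
meets the columns in the reverse order.
\end{itemize}
We call the odd rows \emph{forward} and the even rows \emph{backward}.
\end{definition}

A \emph{bramble} is a family of strongly connected subdigraphs, any two of which
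share a vertex. Its \emph{order} is the least size of a vertex set meeting all its
members.

\begin{theorem}[Directed Grid Theorem, Kawarabayashi and
Kreutzer~\cite{KK15}]\label{thm:grid}
There is a non-decreasing function $f\colon\N\to\N$ such that every digraph with a
bramble of order at least $f(n)$ has a cylindrical wall of order $n$ as a
subdigraph.
\end{theorem}

The theorem is often stated for digraphs of large directed tree-width (see
\cite[Section~2]{Ste20} for the formulation with walls). That version implies the
one above. Indeed, a bramble of order $t$ defines a haven of order $t$, which maps
a set $S$ with $|S|<t$ to the strong component of $D-S$ containing the members
that avoid $S$. Such a haven forces directed tree-width at least $t-1$
by~\cite[(3.1)]{JRST01}.

We also use Menger's theorem: for vertex sets $A$ and $B$ in a digraph, either
there are $k$ disjoint paths from $A$ to $B$ with no inner vertex in $A\cup B$, or
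some set of at most $k-1$ vertices meets all paths from $A$ to $B$.

\section{Proof sketch and an auxiliary result}\label{sec:sketch}

The degree condition produces different cycle lengths in the following way.

\begin{observation}[cf.~\cite{BHLLL17,Ste20}]\label{obs:lengths}
If the last vertex of a path $P$ in $D$ has $k$ out-neighbours on $P$, then
$D[V(P)]$ contains cycles of $k$ different lengths. In particular, every digraph
of minimum out-degree at least $k$ contains cycles of $k$ different lengths.
\end{observation}

\begin{proof}
The $k$ edges close $k$ cycles with final segments of $P$, and the vertex sets of
these cycles are strictly nested. For the second statement, take $P$ to be a
longest path.
\end{proof}

Now consider a counterexample $D$ to Theorem~\ref{thm:main} with $k$ minimal. We
first find a large wall that all vertices can reach, even after any small set has
been deleted (Lemma~\ref{lem:wall}). We cut this wall into many strips and mark
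some \emph{sources} in the interior of each strip.

Suppose that $k$ disjoint paths lead from the sources of a strip to one of its
sides without otherwise touching it. Then we close them into cycles through the
strip, and adjust the lengths one at a time by rotating the closing paths along
the columns (Lemma~\ref{lem:jumps}).

Otherwise every strip has a small separator. After deleting these separators for
$k$ suitable strips, we grow a maximal path from one source of each. The $k$
strips, each with its path, are disjoint, and each contains cycles of $k$ different
lengths. A greedy choice then finishes the proof.

\section{Two lemmas on cylindrical walls}\label{sec:walls}

\subsection{A wall that every vertex can reach}

\begin{lemma}\label{lem:wall}
Let $h,n\ge k\ge 2$, and let $D$ be a digraph with $\delta^+(D)\ge h+f(n)+n$.
Suppose that
\begin{equation}\tag{$*$}\label{eq:star}
\text{any two subdigraphs $D_1,D_2$ of $D$ with $\delta^+(D_1)\ge h$ and
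$\delta^+(D_2)\ge k$ intersect.}
\end{equation}
Then $D$ contains a wall $W$ of order $n$ with the following property. For every
$S\subseteq V(D)$ with $|S|<n/2$, each vertex of $D-S$ has a path in $D-S$ to each
column of $W$ that avoids $S$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the family of strongly connected subdigraphs of $D$ with
minimum out-degree at least $k$. Let $Y$ be a smallest vertex set meeting all
members of $\mathcal H$.

Every subdigraph of $D-Y$ has a vertex of out-degree less than $k$, since otherwise
its sink components would belong to $\mathcal H$. So we can list the vertices of
$D-Y$ in such a way that each has fewer than $k$ out-neighbours later in the list.
Delete all edges from a listed vertex to a later one, and call the resulting
digraph $D'$. Then $\delta^+(D')>\delta^+(D)-k\ge h+f(n)$, and every cycle of $D'$
meets $Y$.

By~\eqref{eq:star}, the strongly connected subdigraphs of $D'$ with minimum
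out-degree at least $h$ form a bramble. Its order is at least $f(n)$, because
deleting fewer than $f(n)$ vertices from $D'$ leaves a sink component that is a
member. By Theorem~\ref{thm:grid}, $D'$ contains a wall $W$ of order $n$. Note
that \emph{every column of $W$ meets $Y$}.

We now return to $D$. Let $|S|<n/2$, and let $X$ be the vertex set of any sink
component of $D-S$. It suffices to show that $X$ contains every column that
avoids~$S$.

Since $\delta^+(D[X])\ge h$, every member of $\mathcal H$ meets $X$
by~\eqref{eq:star}. A member that avoids $S$ is strongly connected in $D-S$, and so
lies inside $X$. Hence $S\cup(Y\cap X)$ meets all members of $\mathcal H$. By the
choice of $Y$, it follows that $|Y\setminus X|\le|S|$. Thus at most $2|S|<n$
columns meet $S\cup(Y\setminus X)$. Any other column avoids $S$ and contains a
vertex of $Y\cap X$, so it lies in $X$. Finally, some forward row and some backward
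row avoid $S$. Hence all columns avoiding $S$ belong to the same strong component
of $D-S$, which must be $D[X]$.
\end{proof}

\subsection{Cycles from jumps across a strip}

Fix $k\ge 2$, and put
\[
  \ell:=4k^2\qquad\text{and}\qquad w:=2k\ell+1=8k^3+1.
\]

\begin{definition}[Strip, jump]
Let $W\subseteq D$ be a wall of order at least $w$. Take $w$ consecutive columns of
$W$, renamed $Q_0,\dots,Q_{2k\ell}$ in order. From each of the rows
$P_1,\dots,P_{4k}$, take the segment between its first and last vertex on these
columns. The union $G$ of these columns and segments is a \emph{strip}.

Denote the $2k$ forward segments, in cyclic order, by $R_\theta$ with
$\theta\in\Z_{2k}$. The first vertices of $R_0,R_2,\dots,R_{2k-2}$ are the $k$
\emph{left gates} of $G$. Likewise, the first vertices of every second backward
segment are its $k$ \emph{right gates}. Fix one vertex on each of
$Q_\ell,Q_{2\ell},\dots,Q_{(2k-1)\ell}$, and call these $2k-1$ vertices the
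\emph{sources} of $G$.

A \emph{left jump} of $G$ is a path in $D$ from a source to a left gate that has no
inner vertex in $G$. \emph{Right jumps} are defined in the same way with right
gates.
\end{definition}

A strip is strongly connected. Its in-degrees are at most two, and in-degree two
occurs only where a row enters a column, so at no more than $4kw$ vertices.

\begin{lemma}\label{lem:jumps}
If a strip in $D$ has $k$ disjoint left jumps or $k$ disjoint right jumps, then $D$
contains $k$ disjoint cycles of pairwise distinct lengths.
\end{lemma}

\begin{proof}
Numbering the columns in reverse exchanges the two cases, so we consider left
jumps. Let $x(c,\theta)$ be the first vertex of $R_\theta$ on $Q_c$. For
$c<2k\ell$, we allow two kinds of \emph{step} from $x(c,\theta)$:
\begin{itemize}
\item a \emph{straight step} follows $R_\theta$ to $x(c+1,\theta)$;
\item a \emph{turning step} follows $Q_c$ to $x(c,\theta+1)$, and then follows
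$R_{\theta+1}$ to $x(c+1,\theta+1)$.
\end{itemize}
A \emph{route} is a concatenation of steps. It is a path, and it is determined by
its first vertex and its \emph{pattern}, the sequence of the kinds of its steps.
With any prescribed number of at least $2k-1$ steps, a route can get from any
$R_\theta$ to any $R_{\theta'}$.

\begin{claim}\label{cl:routes}
If $c'-c\ge\ell$ and $\theta,\theta'\in\Z_{2k}$, then there are routes of $k$
different lengths from $x(c,\theta)$ to $x(c',\theta')$.
\end{claim}

\begin{claimproof}
We first find two different lengths when $c'-c=4k$. For each $\eta\in\Z_{2k}$, fix
a route $\alpha_\eta$ from $x(c,\theta)$ to $x(c+2k,\eta)$. Choose $\eta$ so that
$\alpha_\eta$ is longest. Let $\beta$ be a route from $x(c+2k,\eta+1)$ to
$x(c+4k,\theta')$ whose first step is straight, and let $I$ be the segment of
$Q_{c+2k}$ from $x(c+2k,\eta)$ to $x(c+2k,\eta+1)$. Then $\alpha_{\eta+1}\beta$ and
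$\alpha_\eta I\beta$ are both routes, since $I$ followed by the first step of
$\beta$ is a turning step. The second route is strictly longer than the first.

If $c'-c\ge\ell=k\cdot4k$, we concatenate $k$ such sections of $4k$ steps, the last
ending on $R_{\theta'}$, and complete the route with straight steps. Start with the
shorter option in every section, and switch to the longer option one section at a
time. Each switch increases the length.
\end{claimproof}

Let $J_1,\dots,J_k$ be disjoint left jumps, where $J_i$ runs from a source $a_i$ on
$Q_{c_i}$ to the gate $x(0,\theta_i)$. Number them so that $c_1<\dots<c_k$. With
$c_0:=0$, we have $c_i-c_{i-1}\ge\ell$ for all $i\in[k]$. Let $\eta_i$ be such that
$a_i$ lies on the segment of $Q_{c_i}$ from $x(c_i,\eta_i)$ up to, but excluding,
$x(c_i,\eta_i+1)$.

We build a single pattern of $c_k$ steps in $k$ stages. At stage $i$, its first
$c_{i-1}$ steps are already fixed, and they take $x(0,\theta_i)$ to some vertex
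$x(c_{i-1},\theta)$. Continue from there by a route to $x(c_i,\eta_i)$, and then
along $Q_{c_i}$ to $a_i$. This gives a path $L_i$ in the strip from $x(0,\theta_i)$
to $a_i$, and so a cycle $Z_i:=L_i\cup J_i$. By Claim~\ref{cl:routes}, we can
choose the route so that the length of $Z_i$ differs from the lengths of
$Z_1,\dots,Z_{i-1}$. We append the pattern of this route to the common pattern.

It remains to check that the paths $L_i$ are disjoint. For $c<2k\ell$, let the
\emph{cell} $(c,\theta)$ consist of the vertices of $Q_c$ from $x(c,\theta)$ up to,
but excluding, $x(c,\theta+1)$, together with the vertices of $R_\theta$ from
$x(c,\theta)$ up to, but excluding, $x(c+1,\theta)$. Distinct cells are disjoint.
Let $\varphi(c)$ be the number of turning steps among the first $c$ steps of the
common pattern. Then $L_i$ is contained in the union of the cells
\[
  \bigl(c,\ \theta_i+\varphi(c)\bigr)\quad\text{and}\quad
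  \bigl(c,\ \theta_i+\varphi(c)+1\bigr),\qquad 0\le c\le c_i.
\]
As the $\theta_i$ are distinct even residues modulo $2k$, no cell is listed for two
values of $i$. So the $L_i$ are disjoint. The jumps are disjoint and have no inner
vertices in the strip, so the cycles $Z_i$ are disjoint too.
\end{proof}

\section{Putting it all together (Proof of Theorem~\ref{thm:main})}\label{sec:proof}
\setcounter{claim}{0}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $k$, the case $k=1$ being clear. Let $k\ge2$, and suppose that
$D$ satisfies $\delta^+(D)\ge g(k)$ but has no $k$ disjoint cycles of distinct
lengths. Put $h:=g(k-1)$ and $n:=n_k=4k^2w$. Then $h,n\ge k$ and
$\delta^+(D)\ge h+f(n)+n$.

Condition~\eqref{eq:star} holds. Indeed, suppose that $D_1$ and $D_2$ are disjoint,
with $\delta^+(D_1)\ge h$ and $\delta^+(D_2)\ge k$. By induction, $D_1$ contains
$k-1$ disjoint cycles of distinct lengths. By Observation~\ref{obs:lengths}, $D_2$
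contains a cycle of yet another length, a contradiction.

Let $W$ be the wall given by Lemma~\ref{lem:wall}. Dividing its columns into blocks
of $w$ gives disjoint strips $G_1,\dots,G_{4k^2}$, numbered from left to right. By
Lemma~\ref{lem:jumps}, no $G_i$ has $k$ disjoint left jumps. Delete from $D$ all
vertices of $G_i$ other than its sources and left gates, and apply Menger's
theorem. This yields a set $S_i^{\mathrm L}$ of at most $k-1$ vertices meeting all
left jumps of $G_i$. Obtain $S_i^{\mathrm R}$ for right jumps in the same way, and
put $S_i:=S_i^{\mathrm L}\cup S_i^{\mathrm R}$.

Join two distinct indices $i,j\in[4k^2]$ if $S_i$ meets $G_j$ or $S_j$ meets $G_i$.
Each $S_i$ meets at most $2k-2$ strips, so every subgraph of this undirected graph
has average degree at most $4k-4$. The graph is therefore $(4k-3)$-colourable, and
has an independent set $K$ of size $k$. Put $S:=\bigcup_{i\in K}S_i$, so that
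$|S|<2k^2<n/2$.

For $i\in K$, we have $S\cap V(G_i)\subseteq S_i$, and $|S_i|\le 2k-2$. Hence $G_i$
has a column that avoids $S$, and a source $s_i\notin S$. Let $X_i$ be the set of
vertices reachable from $s_i$ in
\[
  D-S-\bigl(V(G_i)\setminus\{s_i\}\bigr).
\]

\begin{claim}\label{cl:disjoint}
The sets $V(G_i)\cup X_i$ with $i\in K$ are pairwise disjoint.
\end{claim}

\begin{claimproof}
Let $i,j\in K$ be distinct. Suppose first that $X_i$ meets $G_j$, and say $j<i$.
The $k$ left gates of $G_i$ lie on $k$ different forward rows of $W$, and one of
these rows avoids $S_i^{\mathrm L}$. Walk from $s_i$ to $G_j$ inside $X_i$, then
inside the strongly connected strip $G_j$ to this row, and then along the row to
its left gate in $G_i$. Since $G_j$ avoids $S_i$, so do the first two parts of the
walk. Thus the walk contains a left jump of $G_i$ that avoids $S_i^{\mathrm L}$, a
contradiction. If $j>i$, the same argument applies with a backward row and
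$S_i^{\mathrm R}$. So $X_i$ avoids $G_j$ for all distinct $i,j\in K$.

Now suppose that $v\in X_i\cap X_j$. By what we have just shown, $v$ lies in no
strip $G_p$ with $p\in K$. By Lemma~\ref{lem:wall}, there is a path in $D-S$ from
$v$ to a column of $G_i$. Follow it until it first meets a strip $G_p$ with
$p\in K$. One of $i$ and $j$ differs from $p$, say $i$. Then the part of the path
that we followed lies in $X_i$. So $X_i$ meets $G_p$, which we have ruled out.
\end{claimproof}

\begin{claim}\label{cl:rich}
For each $i\in K$, the digraph $D[V(G_i)\cup X_i]$ contains cycles of $k$ different
lengths.
\end{claim}

\begin{claimproof}
Let $P$ be a longest path in $D[X_i]$ starting at $s_i$, and let $z$ be its last
vertex. All out-neighbours of $z$ lie in $S\cup V(G_i)\cup V(P)$.

As $G_i$ is strongly connected, it has a spanning tree $T$ with all edges directed
towards $s_i$. In $T$, at most $4kw$ vertices have in-degree two and none has
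larger in-degree. So at most $4kw+1$ vertices have in-degree zero. Since $P$ meets
$G_i$ only in $s_i$, it follows that $T\cup P$ is covered by at most $4kw+1$ paths
ending at $z$. The number of out-neighbours of $z$ in $T\cup P$ is at least
\[
  n-|S|>4k^2w-2k^2>(k-1)(4kw+1).
\]
Hence one of these paths contains $k$ of them, and
Observation~\ref{obs:lengths} applies.
\end{claimproof}

Go through the $k$ indices $i\in K$ in turn. By Claim~\ref{cl:rich}, we can pick a
cycle in $D[V(G_i)\cup X_i]$ whose length has not been used before. By
Claim~\ref{cl:disjoint}, these $k$ cycles are disjoint. This contradiction
completes the proof.
\end{proof}

\section{Weighted generalisation}\label{sec:weights}

Albrechtsen and Steiner~\cite[Corollary~3]{AS26} obtain a vertex-weighted version
of their theorem through a reduction. The proof above gives it directly.

\begin{corollary}
If $\delta^+(D)\ge g(k)$ and the vertices of $D$ carry positive real weights, then
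$D$ contains $k$ disjoint cycles of pairwise distinct total weights.
\end{corollary}

\begin{proof}
Give each edge the weight of its startpoint, and read `length' as `total edge
weight' throughout. Observation~\ref{obs:lengths} still holds, because its cycles
have strictly nested vertex sets. Lemma~\ref{lem:jumps} uses only that lengths are
positive and additive. The remaining arguments are unchanged.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

The function constructed in~\cite{AS26} satisfies $g(k)\ge4g(k-1)$, so it is at
least exponential whatever bounds are used for its ingredients. In
Theorem~\ref{thm:main}, any polynomial choice of $f$ makes $g$ polynomial. A
polynomial bound for the Directed Grid Theorem has been announced by Campos,
Ibiapina, Lopes, Nogueira and Sau~\cite{CILNS26}, who note that they have not yet
checked their whole proof in detail. If it is correct, then Lichiardopol's
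conjecture holds with a polynomial degree bound. Theorem~\ref{thm:main} does not
depend on that manuscript.

Complete digraphs show that the degree must be at least quadratic in $k$. Coming
close to this will presumably require a positive answer to the following question.

\begin{problem}
Can Lichiardopol's conjecture be proved without the Directed Grid Theorem?
\end{problem}

\end{document}
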